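\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\newcommand{\R}{\mathbb R}\newcommand{\Z}{\mathbb Z}\newcommand{\BS}{\mathbb S}
\newcommand{\BH}{\mathbb H}\newcommand{\BP}{\mathbb P}\newcommand{\E}{\mathbb E}
\newcommand{\CC}{\mathcal C}\newcommand{\CT}{\mathcal T}\newcommand{\CG}{\mathcal G}
\newcommand{\dist}{\operatorname{dist}}\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\begin{document}
\title{Sharp asymptotics for higher-dimensional stick percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the critical intensity $\lambda_c$ of Poisson sticks of length $L$ and radius $1$ in $\R^d$. Broman showed that it has order $L^{-2}$ for uniform orientations. In this case, for $d\ge3$, we prove that $\lambda_c$ is asymptotic to the reciprocal of the excluded volume $V$, and we find the correction: $V\lambda_c-1$ has order $L^{-2/3}$ if $d=3$, and is asymptotic to an explicit multiple of $L^{-1}$ if $d\ge4$. We also prove that $L^2\lambda_c$ converges for every $d\ge2$ and every orientation distribution not concentrated on one axis. We identify the limit and determine exactly when it obeys the excluded volume rule.
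\end{abstract}

\section{Introduction}

The mathematical study of Poisson sticks began in the plane \cite{Hall,Roy}. In three dimensions the model is a standard description of long conducting fibres dispersed in an insulator. Sticks of length $L$ and radius $1$ are centred at the points of a Poisson process of intensity $\lambda$ in $\R^d$, and receive independent directions with distribution $\Theta$. Let $\lambda_{c,\Theta}(L)$ be the intensity above which their union has an unbounded component. We write $\lambda_{c,u}$ when $\Theta$ is uniform.

Broman \cite{Broman} proved that $cL^{-2}\le\lambda_{c,\Theta}\le CL^{-2}$ if $\Theta$ has a density bounded from below, and that the order is $L^{-1}$ if $\Theta$ is \emph{rigid}, that is, concentrated on one axis. His constants are far apart, and he raised the problem of finding the scaling for an arbitrary $\Theta$. We know of no better rigorous bounds. A hyperbolic analogue is treated in \cite{BT}.

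The physics literature makes a sharper prediction. The \emph{excluded volume} $V$ is defined so that a typical stick meets $\lambda V$ others on average. The excluded volume rule says that $V\lambda_{c,u}\to1$ in three dimensions \cite{BAAW,BSW,CG}. In simulations the convergence is slow, and the error has been fitted to a power of $L$ \cite{BS}. Let $\omega_k$ be the volume of a $k$-dimensional ball of radius $2$, with $\omega_0=1$. In the uniform case
\[
V=\beta_dL^2+2\omega_{d-1}L+\omega_d,\qquad
\beta_d=\frac{\omega_{d-2}\,\Gamma(d/2)^2}{\Gamma((d-1)/2)\,\Gamma((d+1)/2)},
\]
and $\beta_3=\pi$. Our first result proves the rule and finds the size of the error.

\begin{theorem}\label{thm:uniform}
\emph{(a)} If $d=3$, there are constants $0<c<C<\infty$ such that for all large $L$,
\[
1+cL^{-2/3}\le V\lambda_{c,u}(L)\le1+CL^{-2/3}.
\]
\emph{(b)} If $d\ge4$, then, with the constant $t_d\in(0,\infty)$ given in \eqref{eq:td},
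\[
V\lambda_{c,u}(L)=1+t_dL^{-1}+o(L^{-1}).
\]
\end{theorem}

\noindent{\bf Remark:} We do not prove that $L^{2/3}(V\lambda_{c,u}-1)$ converges when $d=3$. The analogous statement for spread-out percolation is a conjecture of Frei and Perkins \cite{FP}.
\medskip

Our second result covers all orientation distributions. Let $s(p,q)\in[0,1]$ be the sine of the angle between $p$ and $q$, and let $\rho(\Theta)$ be the norm of the operator $Kf(p)=\int s(p,q)f(q)\Theta(dq)$ on $L^2(\Theta)$. A \emph{plane} is a two-dimensional linear subspace. It is \emph{heavy} if two independent directions with law $\Theta$ span it with positive probability.

\begin{theorem}\label{thm:general}
Let $d\ge2$ and let $\Theta$ be any orientation distribution which is not rigid. Then $L^2\lambda_{c,\Theta}(L)$ converges to a limit $\gamma_c(\Theta)\in(0,\infty)$. Moreover
\[
\gamma_c(\Theta)\ge\frac1{\omega_{d-2}\,\rho(\Theta)},
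\]
with equality if and only if no plane is heavy.
\end{theorem}

\noindent{\bf Remarks:} Equality holds for every $\Theta$ with a density when $d\ge3$. It fails, for example, for the uniform distribution on the coordinate axes. Theorem \ref{thm:general2} identifies the limit in all cases. For $d=2$ it is the critical intensity of unit segments of width zero, as suggested in \cite{Broman}. We give no rate of convergence in Theorem \ref{thm:general}.

The rigid case is elementary. A stick lies between two cylinders of radius $1$ and lengths $L$ and $L+2$. Rescaling the axis gives $\gamma_r/(L+2)\le\lambda_{c,\Theta}\le\gamma_r/L$, where $\gamma_r$ is the critical intensity of aligned cylinders of length and radius $1$.
\medskip

The closest results concern spread-out percolation. Convergence of the critical mean degree to $1$ is due to Penrose \cite{P93}, and operator norms enter in \cite{BJR}. The order of the correction in dimensions two and three was found by Frei and Perkins \cite{FP} and Hong \cite{Hong}. A recent preprint \cite{Unified} proves the upper bounds in all dimensions from the first two moments of a branching random walk. These results do not apply to sticks, whose contacts are determined by a kernel that becomes singular as $L\to\infty$.

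We borrow several ideas. Our lower bounds use an extinction criterion like that of \cite{FP}. Our upper bounds compare a branching random walk with oriented percolation, as in \cite{BDS,Hong}, where \cite{Hong} also carries a Green function condition from block to block. We use sprinkling and steering in the spirit of \cite{GM}. Excluding triangles goes back to Hall \cite{Hall}, and triangles also give the first correction for random connection models as $d\to\infty$ \cite{DH}.

Section \ref{sec:model} defines the model, and Section \ref{sec:alt} identifies the constants in the two theorems. Sections \ref{sec:lower} and \ref{sec:upper} prove the lower and upper bounds. The geometric estimates are proved in Appendix \ref{app}.

\section{The Poisson stick model}\label{sec:model}

We write $o$ for the origin, $\BS$ for the unit sphere and $B(x,r)$ for a closed ball. The three-dimensional volume of the parallelepiped spanned by $p,p',p''$ is $\Delta(p,p',p'')$. The positive constants $c,C$ may change from line to line but never depend on $L$, which is always assumed large.

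\subsection{The general model}

A stick is a point $a=(x_a,p_a)\in\R^d\times\BS$, representing the set $x_a+[-L/2,L/2]p_a+B(o,1)$. Let $\mu=\mathrm{Leb}\otimes\Theta$ and let $\Pi^\lambda$ be a Poisson process with intensity $\lambda\mu$. We write $a\sim b$ if the two sticks meet, and $N(a)=\{b:b\sim a\}$. Percolation means that this locally finite graph on $\Pi^\lambda$ has an infinite component. It is unaffected by adding finitely many sticks.

We have $a\sim b$ if and only if $x_b-x_a\in Z(p_a,p_b)$, where
\[
Z(p,q)=[-L/2,L/2]p+[-L/2,L/2]q+B(o,2).
\]
By Steiner's formula,
\begin{equation}\label{eq:v}
v(p,q):=\Vol Z(p,q)=\omega_{d-2}L^2s(p,q)+2\omega_{d-1}L+\omega_d .
\end{equation}
Let $\CC_k(a)$ be the set of sticks within graph distance $k$ of $a$ in $\Pi^\lambda\cup\{a\}$, and let $\partial\CC_k=\CC_k\setminus\CC_{k-1}$. If the root $a$ is omitted, its direction has law $\Theta$. We put $\chi_k=\E|\CC_k|$. Expected numbers of paths are computed with the multivariate Mecke formula \cite{LP}.

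\subsection{Exploration}\label{sec:explore}

To \emph{expand} a stick $b$ is to sample a fresh Poisson process of intensity $\lambda\mu$ on $N(b)$. Its points are the \emph{children} of $b$. A child is \emph{real} if it meets none of the sticks expanded before $b$. Suppose that sticks are expanded one at a time, each chosen using only earlier samples and independent randomness. Since a Poisson process is independent on disjoint sets, the real children can be taken to be points of $\Pi^\lambda$. This is the standard coupling, see \cite{P96}.

Starting from a root and expanding every particle gives a branching random walk $\CT$. Given its shape and directions, the displacements from parent to child are independent and uniform on the corresponding sets $Z(p,q)$. To \emph{prune} $\CT$, go through it breadth first, with siblings in random order. Delete every child that meets a retained particle preceding its parent, together with its descendants. The first $k$ generations of the pruned tree have the law of $\CC_k$.

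\subsection{The uniform case}

If $\Theta$ is uniform, then $\mu(N(a))=V$ for all $a$, by \eqref{eq:v}. Put $m=\lambda V$. Let $(X_k)$ be the random walk that steps from $a$ according to $\mu/V$ on $N(a)$. Its centres $x_k$ form a martingale with steps of length at most $L+2$. Define
\[
G_k(a,b)=\BP_a(X_{k-1}\sim b),\qquad g_k=\sup_{a,b}G_k(a,b).
\]
Then $G_k$ is symmetric, $X_k$ has density $G_k(a,\cdot)/V$ with respect to $\mu$, and
\begin{equation}\label{eq:semigroup}
\E_aG_k(X_j,b)=G_{j+k}(a,b).
\end{equation}
In particular $g_k$ is non-increasing. A \emph{triangle} is an index $i$ with $X_{i-1}\sim X_{i+1}$. Each index is a triangle with probability $\tau=G_3(a,a)$. Let $\varphi_n$ be the probability that $X_0,\dots,X_n$ has no triangle.

\section{Alternative statements}\label{sec:alt}

For $d\ge4$ and $y\in\R^{d-3}$ put $\psi(y)=2\sqrt{\max(4-|y|^2,0)}$. With $p_1,p_2,p_3$ independent and uniform on $\BS$, the constant of Theorem \ref{thm:uniform}(b) is
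\begin{equation}\label{eq:td}
t_d=\frac1{\beta_d^2}\,\E\left[\frac{s(p_1,p_2)s(p_1,p_3)s(p_2,p_3)}{\Delta(p_1,p_2,p_3)}\right]\iint\psi(y)\psi(y')\psi(y-y')\,dy\,dy'.
\end{equation}

The following heuristic explains the two regimes. A line of descent of length $n$ in $\CT$ gains a factor $m^n$, and is lost if it meets an earlier particle. It has about $n\tau$ triangles, and about $n\sum_{4\le r\le n}rg_r$ collisions that close longer cycles. For $d\ge4$ the triangles dominate, so $m-1$ must balance $\tau\sim t_d/L$. For $d=3$ the second quantity has order $n^{3/2}/L$. It reaches $1$ at $n=L^{2/3}$, before triangles matter, so $m-1$ must have order $L^{-2/3}$.

We next define the limit in Theorem \ref{thm:general}. For $\gamma>0$ let $\CT^\infty$ be the following random tree. The root has a direction with law $\Theta$. The directions of the children of a particle with direction $p$ form a Poisson process with intensity $\gamma\omega_{d-2}s(p,q)\Theta(dq)$. Each particle has a position $(\xi,y)\in\R^d\times\R^d$. The displacement to a child with direction $q$ is $(tp+t'q,w)$, where $t,t'$ are uniform on $[-1/2,1/2]$ and $w$ is uniform on $B(o,2)\cap\{p,q\}^\perp$, all independently.

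Two particles $b,b'$ \emph{touch} if three conditions hold: the directions on the tree path from $b$ to $b'$ span a plane, the segments $\xi_b+[-1/2,1/2]p_b$ and $\xi_{b'}+[-1/2,1/2]p_{b'}$ intersect, and $|y_b-y_{b'}|\le2$. Prune $\CT^\infty$ using this relation, and let $\chi^\infty_k(\gamma)$ be the expected number of retained particles in generations $0,\dots,k$. The next lemma is proved in Appendix \ref{app:limit}. It shows in particular that $\chi_k^\infty$ is non-decreasing in $\gamma$.

\begin{lemma}[\bf Local limit]\label{lem:limit}
If $\lambda=\gamma L^{-2}$, then $\chi_k\to\chi_k^\infty(\gamma)$ as $L\to\infty$, for every $k$.
\end{lemma}

\begin{theorem}\label{thm:general2}
Let $d\ge2$ and let $\Theta$ be non-rigid. Then
\[
\lim_{L\to\infty}L^2\lambda_{c,\Theta}(L)=\gamma_c(\Theta):=\sup\{\gamma:\sup_k\chi_k^\infty(\gamma)<\infty\}<\infty .
\]
If $\Theta$ is supported in a plane $P$, then $\gamma_c(\Theta)$ is the critical intensity of the Boolean model with grains $[-1/2,1/2]p+(B(o,1)\cap P^\perp)$, where $p$ has law $\Theta$.
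\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:general} from Theorem \ref{thm:general2}]
The operator $K$ is compact and symmetric, with a non-negative kernel. So $\rho=\rho(\Theta)>0$ is an eigenvalue with an eigenfunction $\phi\ge0$, and the formula $\phi=K\phi/\rho$ extends $\phi$ continuously to $\BS$. If $\phi(p)=0$, then $\phi\,d\Theta$ is carried by $\{\pm p\}$, where $\phi$ vanishes, which is impossible. Hence $\phi$ is bounded above and below.

Let $(Y_i)$ be the chain with direction kernel $s(p,q)\phi(q)\Theta(dq)/(\rho\phi(p))$ and displacements as in $\CT^\infty$. Its law does not depend on $\gamma$. The expected number of lines of descent of length $k$ with a given property equals, up to a factor bounded above and below,
\begin{equation}\label{eq:lines}
(\gamma\omega_{d-2}\rho)^k\,\BP(Y_0,\dots,Y_k\text{ has the property}).
\end{equation}
This gives $\gamma_c\ge1/(\omega_{d-2}\rho)$, with equality if almost surely nothing is pruned.

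Suppose that no plane is heavy. Then the restriction of $\Theta$ to any plane is carried by one axis. Consider two touching particles at tree distance at least $2$. Almost surely they are not parallel, because $\xi_b-\xi_{b'}$ has a density on the plane in question. The directions on the path between them thus form a coplanar cyclic sequence of length at least $3$, with consecutive terms not parallel. Each term lies in the plane spanned by the next two. Since the joint law of the directions is absolutely continuous with respect to a power of $\Theta$, each term almost surely lies on an axis of positive mass. But two such axes span a heavy plane. So almost surely nothing is pruned.

Suppose instead that $P$ is heavy. Choose two small caps in $P\cap\BS$ of positive mass, around non-parallel directions. Given $Y_0,\dots,Y_i$, with probability at least some $c>0$ the directions of $Y_{i+1},\dots,Y_{i+4}$ alternate between these caps and the last three displacements are so small that $Y_{i+4}$ touches $Y_{i+1}$. A retained line of descent contains no such pair. By \eqref{eq:lines}, $\gamma_c\ge(1-c)^{-1/4}/(\omega_{d-2}\rho)$.
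\end{proof}

\section{The lower bounds}\label{sec:lower}

In each case we show that some sphere $\partial\CC_k$ is small on average, and apply the following criterion.

\begin{lemma}\label{lem:criterion}
Let $\kappa=1$ in the uniform case, and $\kappa=1+\lambda\max v$ in general. If $\kappa\,\E|\partial\CC_k|<1$ for some $k\ge1$, then there is no percolation.
\end{lemma}
\begin{proof}
For every $a$ we have $\E|\CC_n(a)|\le\kappa\chi_n$. This follows from isotropy in the uniform case, and in general from summing over the neighbours of $a$. Given $\CC_k$, the remaining sticks form a Poisson process outside $\bigcup_{b\in\CC_{k-1}}N(b)$. Every stick of $\CC_{k+n}\setminus\CC_{k-1}$ is joined to $\partial\CC_k$ in at most $n$ steps through this process. Hence
\[
\chi_n\le\chi_{k+n}\le\chi_{k-1}+\E|\partial\CC_k|\,\kappa\chi_n .
\]
As $\chi_n$ is finite, it is bounded in $n$. So all clusters are almost surely finite.
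\end{proof}

\begin{proof}[Proof of the lower bound of Theorem \ref{thm:general2}]
Let $\gamma<\gamma_c(\Theta)$ and $\lambda=\gamma L^{-2}$. Then $\kappa$ is bounded in $L$, and $\chi_k^\infty-\chi_{k-1}^\infty\to0$ as $k\to\infty$. By Lemma \ref{lem:limit}, the criterion holds for some $k$ and all large $L$. Thus $\liminf L^2\lambda_{c,\Theta}\ge\gamma_c(\Theta)$.
\end{proof}

The uniform case needs two more lemmas, which are proved in Appendices \ref{app:kernel} and \ref{app:triangle}.

\begin{lemma}[\bf Return probabilities]\label{lem:kernel}
Let $d\ge3$. Then $g_3\le CL^{-1}\log L$, and $g_4\le CL^{-2}\log L$ if $d\ge4$. Furthermore
\[
g_k\le CL^{2-d}k^{-d/2}\quad(k\ge d+2),\qquad G_{2k}(a,a)\ge cL^{2-d}k^{-d/2}\quad(k\ge1).
\]
\end{lemma}

\begin{lemma}[\bf Triangles]\label{lem:triangle}
Let $d\ge4$. Then $L\tau\to t_d\in(0,\infty)$. If $n/L\to A<\infty$, then $\varphi_n\to e^{-At_d}$.
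\end{lemma}

\begin{proof}[Proof of the lower bounds of Theorem \ref{thm:uniform}]
Take the walk independent of $\Pi^\lambda$. By the Mecke formula,
\begin{equation}\label{eq:geodesic}
\E|\partial\CC_k|\le m^k\,\BP\big(X_0,\dots,X_k\text{ is a shortest path in }\Pi^\lambda\cup\{X_0,\dots,X_k\}\big).
\end{equation}
A shortest path has no triangle. If $d\ge4$, $m=1+(t_d-\varepsilon)/L$ and $k=\lfloor L\rfloor$, the right side is therefore at most $m^k\varphi_k\to e^{-\varepsilon}$. Lemma \ref{lem:criterion} gives the lower bound in (b).

Now let $d=3$ and $m\ge1$, so that we may assume $\Pi^{1/V}\subset\Pi^\lambda$. Put $n=\lfloor\delta L^{2/3}\rfloor$ and $\theta=n^{3/2}/L$, and consider $X_0,\dots,X_{4n}$. The constants below do not depend on $\delta$ until we fix it. A \emph{bridge} is a path
\[
X_i\sim b_1\sim\dots\sim b_{k-1}\sim X_j,\qquad 1\le i\le n,\quad 3n<j\le4n,\quad 2\le k\le n,
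\]
with distinct $b_1,\dots,b_{k-1}\in\Pi^{1/V}$. If a bridge exists, the walk is not a shortest path. By \eqref{eq:semigroup} and Lemma \ref{lem:kernel}, the expected number of bridges is
\[
\sum_{i,j,k}G_{k+j-i}(a,a)\ge cn^3L^{-1}n^{-3/2}=c\theta .
\]

Given a bridge, let $\CG$ be the graph formed by its edges and the steps of the walk. It is a cycle of length at least $2n$ with at most two tails. An \emph{ear} is a path of at most $n$ edges, none of them in $\CG$, that joins two distinct vertices of $\CG$ and whose interior vertices are in $\Pi^{1/V}\setminus\CG$. Any other bridge has an edge outside $\CG$ and therefore contains an ear. So a bridge without ears is the only bridge, and
\begin{equation}\label{eq:ears}
\BP(\text{a bridge exists})\ge c\theta-\E\#\{\text{pairs (bridge, ear)}\}.
\end{equation}

For a connected graph $F$ with $f+1$ vertices, fix the stick at one vertex. Let $w(F)$ be $V^{-f}$ times the $\mu^{f}$-measure of the assignments of sticks to the other vertices in which neighbours meet. By translation and rotation invariance, $w(F)$ depends neither on the vertex nor on the stick that we fixed. Deleting a leaf does not change $w$. If deleting a path of $r$ edges whose interior vertices have degree two leaves a connected graph $F'$, then $w(F)\le g_rw(F')$. The expected number of pairs (bridge, ear) of a given shape $F$ is $w(F)$.

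Suppose that the ear has $l$ edges and that its ends are at distance $l'$ in $\CG$. Then $3\le l+l'\le6n$. A shortest path in $\CG$ between these ends misses an arc of the cycle with at least $n$ edges. Delete leaves as long as possible, then this arc, and then leaves again. A cycle of length $l+l'$ remains, so $w(F)\le g_ng_{l+l'}$. There are at most $n^3$ shapes of $\CG$, and each has at most $Cn$ pairs of vertices at any given distance. The last term of \eqref{eq:ears} is thus at most
\[
Cn^3g_n\cdot n\sum_{r=3}^{6n}rg_r\le C\theta\left(\frac{n\log L}L+\theta\right).
\]
Since $\theta\to\delta^{3/2}$, we can fix $\delta$ so small that a bridge exists with probability at least some $c'>0$ for all large $L$. By \eqref{eq:geodesic}, $\E|\partial\CC_{4n}|\le m^{4n}(1-c')$. This is less than $1$ for $m=1+c'/(4n)$, and Lemma \ref{lem:criterion} gives the lower bound in (a).
\end{proof}

\section{The upper bounds}\label{sec:upper}

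We compare with oriented percolation on $\BH=\{(i,j)\in\Z^2:i+j\text{ even},\ j\ge0\}$, where $(i,j)$ has the \emph{successors} $(i\pm1,j+1)$. Both the site and the bond model percolate at parameter $0.9$ \cite{Liggett}. We also use the theorem of \cite{LSS}: for each $\ell$ there is $\varepsilon_0>0$ such that every $\ell$-dependent $0$--$1$ sequence with means at least $1-\varepsilon_0$ dominates an independent sequence with means $0.9$.

Given a length $h$ and an integer $D\ge1$, put $R=D^2h$ and $T=16D^2$. We identify the site $(i,j)$ with the point $5R(ie_1+je_2)$. The balls $B(z,2R)$, $z\in\BH$, are then disjoint.

\begin{lemma}[\bf Steering]\label{lem:steer}
Let $z'$ be a successor of $z$ and let $y_0\in B(z,2R)$. Suppose that $|y_{i+1}-y_i|\le Dh$ and $\ip{y_{i+1}-y_i}{u_i}\ge h$ for $i<T$, where $u_i$ is a unit vector pointing from $y_i$ to $z'$. Then all $y_i$ lie in $B(z,19R)$, and $y_T\in B(z',2R)$.
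\end{lemma}
\begin{proof}
Take $h=1$ and put $r_i=|y_i-z'|$, so that $r_0\le10D^2$. If $r_i\ge D^2$, then $r_{i+1}^2\le r_i^2-2r_i+D^2\le(r_i-1/2)^2$. Otherwise $r_{i+1}\le2D^2$. Thus $r_{i+1}\le\max(r_i-1/2,2D^2)$, and both claims follow.
\end{proof}

\subsection{The upper bounds of Theorem \ref{thm:uniform}}

We move a large population of sticks from site to site along branching random walks. The difficulty is that particles are lost when they meet sticks expanded earlier. We control this by passing on only those sticks whose descendants are unlikely to meet the past.

\begin{proof}[Proof of the upper bounds of Theorem \ref{thm:uniform}]
Put
\[
n_0=\lfloor\delta L^{2/3}\rfloor,\quad m=1+\frac3{n_0}\quad(d=3),\qquad\quad
n_0=\lfloor3L/\varepsilon\rfloor,\quad m=1+\frac{t_d+\varepsilon}L\quad(d\ge4).
\]
It suffices to prove percolation for all large $L$, for some $\delta>0$ and every $\varepsilon>0$. Constants may depend on $\varepsilon$ but not on $\delta$. In both cases $m^{n_0}\le C$ and $m^{n_0}\varphi_{n_0}\to e^3>20$. For $d\ge4$ this is Lemma \ref{lem:triangle}, and for $d=3$ it holds because $1-\varphi_{n_0}\le n_0g_3\to0$.

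\medskip\noindent\emph{Step 1: one line of descent.}
By Doob's inequality, $\max_{i\le n_0}|x_i-x_0|$ exceeds $AL\sqrt{n_0}$ with probability at most $CA^{-2}$. The density of $x_{n_0}$ is at most $g_{n_0}/V\le C(L\sqrt{n_0})^{-d}$. So for every $u\in\BS$,
\[
\BP_a\big(|x_{n_0}-x_0|\le AL\sqrt{n_0},\ |\ip{x_{n_0}-x_0}u|<h\big)\le CA^{d-1}h/(L\sqrt{n_0}).
\]
Choose $A$ large, and then $h$ as a small multiple of $L\sqrt{n_0}$, so that these two probabilities add up to at most $2m^{-n_0}$. Choose a constant integer $D$ with $Dh\ge AL\sqrt{n_0}$. The law of the walk is invariant under reflection through $x_0$. Hence, for all $a$ and $u$,
\[
m^{n_0}\,\BP_a\Big(\text{no triangle},\ \max_{i\le n_0}|x_i-x_0|\le Dh,\ \ip{x_{n_0}-x_0}u\ge h\Big)\ge8 .
\]
Put $n=Tn_0$, so that $m^n\le C$. Concatenate $T$ such pieces and apply Lemma \ref{lem:steer}. Triangles at the junctions have total probability at most $Tg_3\to0$. Therefore, if $x_a\in B(z,2R)$ and $z'$ is a successor of $z$,
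\begin{equation}\label{eq:seven}
m^n\,\BP_a\big(\text{no triangle},\ x_0,\dots,x_n\in B(z,20R),\ x_n\in B(z',2R)\big)\ge7 .
\end{equation}
All losses will be bounded in terms of
\[
\sigma=g_3+n\sum_{r=4}^{3n+1}rg_r .
\]
By Lemma \ref{lem:kernel}, $\sigma\le C\delta^{3/2}+o(1)$ if $d=3$, and $\sigma\le CL^{-1}\log L$ if $d\ge4$. Since $g_r$ is non-increasing, we also have $n^3g_n\le C\sigma$.

\medskip\noindent\emph{Step 2: the construction.}
We will choose large integers $\Lambda,M$ and a small $\eta\in(0,1)$, on which the constants $C$ do not depend. For a stick $a$ and a set of sticks $F$ define
\[
U(a,F)=\sum_{b\in F\setminus\{a\}:\ |x_b-x_a|\le23R}\ \sum_{k=2}^{n+1}G_k(a,b).
\]
We treat the rows of $\BH$ in turn. When we start a row, some of its sites are \emph{occupied}, and $H$ denotes the set of all sticks expanded so far. We maintain three properties.
\begin{itemize}
\item[(P1)] Each occupied site $z$ has $Mn$ unexpanded \emph{seeds}, centred in $B(z,2R)$. They are connected to the seeds of row $0$ through $\Pi^\lambda$.
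\item[(P2)] If $S$ is the set of all seeds of the row, then $U(a,H\cup S)\le\eta$ for every $a\in S$.
\item[(P3)] Each earlier site contributed at most $\Lambda Mn^2$ sticks to $H$, all centred within $20R$ of it.
\end{itemize}
In row $0$ only $o$ is occupied, $H=\emptyset$, and the seeds are deterministic sticks that we add to $\Pi^\lambda$. To see that (P2) can be met, take a set $S'$ of $2Mn$ independent uniform sticks centred in $B(o,2R)$. For each of them the mean of $U(a,S')$ is at most $CMn^2V/R^d$, which tends to $0$. So in some realisation at least half of them have $U(a,S')\le\eta$.

From each seed of the current row, grow an independent unpruned copy of $\CT$ for $n$ generations. A particle descending from site $z$ is \emph{confined} if it and its ancestors are centred in $B(z,20R)$. The site $z$ \emph{overflows} in the first generation in which its trees have more than $\Lambda Mn$ particles in total.

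The actual exploration runs through the generations $0,\dots,n-1$ in order, finishing each generation at all sites before starting the next. It expands a particle if that particle is a seed or is real, is confined, and its site has not overflowed in its generation or earlier. This decision does not depend on the children of the particle, so Section \ref{sec:explore} applies. Property (P3) is preserved.

Let $z'$ be a successor of $z$. A particle of generation $n$ from $z$ is a \emph{candidate for $z'$} if its line of descent $X_0,\dots,X_n$ satisfies the event in \eqref{eq:seven}. Let $F$ consist of $H$ and all confined particles of the row, including the seeds. A candidate is \emph{spoiled} if one of the following holds.
\begin{itemize}
\item[(S1)] Some $X_j$, $1\le j\le n$, meets a stick of $H$, or a confined particle of generation less than $j$ other than its parent and grandparent.
\item[(S2)] $U(X_n,F)>\eta$.
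\end{itemize}
Suppose that $z$ does not overflow. Then an unspoiled candidate and its ancestors $X_1,\dots,X_{n-1}$ are real, by induction along the line. Indeed, every stick expanded before $X_{j-1}$ is either covered by (S1) or is the grandparent of $X_j$, and the line has no triangle.

Call an occupied site \emph{good} if it does not overflow, has at least $2Mn$ candidates for each successor, and has at most $Mn$ spoiled candidates. Both successors of a good site become occupied, and each receives $Mn$ unspoiled candidates as seeds. The new set $H\cup S$ is contained in $F$, so (P1) and (P2) are preserved.

\medskip\noindent\emph{Step 3: sites are likely to be good.}
Condition on the earlier rows and fix an occupied site $z$. By Doob's inequality it overflows with probability at most $m^n/\Lambda$. The number of candidates for $z'$ is a sum of $Mn$ independent variables. Each has mean at least $7$ by \eqref{eq:seven}, and is bounded by the size of generation $n$ of one tree, whose second moment is at most $(n+1)m^{2n}$. By Chebyshev's inequality the sum is less than $2Mn$ with probability at most $C/M$.

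It remains to count spoiled candidates descending from a seed $a$. By the Mecke formula, their expected number is $m^n$ times a probability in the following model. The line $X_0,\dots,X_n$ is the walk started from $a$, each $X_i$ with $i<n$ has additional Poisson children with independent subtrees, and the other trees are unchanged. We may assume that the line is confined. Then only a bounded number of sites can contribute to (S1) or (S2).

We first bound the probability of (S1), using \eqref{eq:semigroup} throughout.
\begin{itemize}
\item A stick $b\in H$ met by the line has $|x_b-x_a|\le23R$. It is met with probability at most $\sum_{j=1}^nG_{j+1}(a,b)$. By (P2), these sticks contribute at most $\eta$.
\item The tree of another seed $a'$ contributes at most
\[
\sum_{0\le i<j\le n}m^iG_{i+j+1}(a,a')\le C\sum_{r=2}^{2n}rG_r(a,a').
\]
We sum this over at most $CMn$ seeds. The terms with $r\le3$ give at most $C\eta$ by (P2), and the others give at most $CM\sigma$.
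\item In the tree of $a$, the relevant particles are at tree distance $l\ge3$ from $X_j$. For each $l$ there are at most $l+1$ choices of the last common ancestor, and each choice contributes at most $m^ng_{l+1}$. The sum over $j$ and $l$ is at most $C\sigma$.
\end{itemize}

For (S2) we bound the mean of $U(X_n,F)$. The relevant sticks of $H$ and of the other trees are independent of the line. By (P3), their expected number is at most $C\Lambda Mn^2$. Each contributes at most $\sum_{k=2}^{n+1}g_{n+k}\le ng_n$, so together they give at most $C\Lambda M\sigma$. The tree of $a$ contributes at most
\[
m^n\sum_{l=1}^{2n}\sum_{k=2}^{n+1}(l+1)g_{l+k}\le C\sum_{r=3}^{3n+1}r^2g_r\le C\sigma .
\]
So (S2) has probability at most $C\Lambda M\sigma/\eta$. Markov's inequality for the number of spoiled candidates now gives
\begin{equation}\label{eq:good}
\BP(z\text{ is not good}\mid\text{earlier rows})\le C\left(\frac1\Lambda+\frac1M+\eta+\frac{\Lambda M\sigma}\eta\right).
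\end{equation}

\noindent\emph{Step 4: conclusion.}
Given the earlier rows, whether $z$ is good depends only on the trees of sites within $60R$ of $z$. These events are therefore $\ell$-dependent along the row, for an absolute constant $\ell$. Choose $\Lambda$, $M$ and $\eta$ so that the first three terms of \eqref{eq:good} contribute at most $\varepsilon_0/2$. The last term contributes at most $\varepsilon_0/2$ for large $L$, provided that $\delta$ is small when $d=3$. Applying \cite{LSS} row by row, we see that the good sites dominate the cluster of $o$ in oriented site percolation with parameter $0.9$. So with positive probability infinitely many sticks are connected to the finitely many initial seeds, and $\Pi^\lambda$ percolates.
\end{proof}

\subsection{The upper bound of Theorem \ref{thm:general2}}

Here short planar cycles may survive in the limit. We therefore use whole balls $\CC_k$ as building blocks, and join them by short chains of sprinkled sticks that leave every plane. The next lemma, proved in Appendix \ref{app:limit}, shows that such chains make collisions unlikely.

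\begin{lemma}\label{lem:scramble}
Let $d\ge3$ and $j\ge1$. Let $b_i=(x_i,p_i)$, $0\le i\le j$, have fixed directions and fixed $x_0$, and let the increments $x_i-x_{i-1}$ be independent and uniform on $Z(p_{i-1},p_i)$.

\emph{(i)} For $u\in\BS$ and any $i$, the variable $\ip{x_j-x_0}u$ is symmetric and has density at most $d/(L|\ip{p_i}u|)$.

\emph{(ii)} For any fixed stick $b$ and any $i,i',i''$, we have $\BP(b_j\sim b)\le C/(L\Delta(p_i,p_{i'},p_{i''}))$.
\end{lemma}

\begin{proof}[Proof of the upper bound of Theorem \ref{thm:general2}]
Suppose first that $\Theta$ is supported in a plane $P$. Let $\gamma^*$ be the critical intensity of the Boolean model in the theorem. After stretching $P$ by the factor $L$, each grain fits inside a stick, so $L^2\lambda_{c,\Theta}\le\gamma^*$. The pruned tree $\CT^\infty$ is exactly the exploration of the cluster of a typical grain. In a Boolean model with uniformly bounded compact grains, the number of grains in this cluster has an exponential tail below the critical intensity \cite[Theorem 3.1]{Ziesche}. Hence $\gamma^*\le\gamma_c(\Theta)$. With the lower bound, this gives $L^2\lambda_{c,\Theta}\to\gamma^*=\gamma_c(\Theta)$.

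To see that $\gamma^*<\infty$, take non-parallel $p,q$ in the support of $\Theta$ and the lattice generated by $p/2$ and $q/2$. Call a lattice edge open if some grain cuts $P$ in a segment whose centre and direction are very close to those of the edge. Non-parallel open edges with a common endpoint give crossing segments. The open edges thus form an independent site percolation on a square lattice, and it is supercritical at high intensity.

From now on $\Theta$ is not supported in a plane. We may assume that the span of its support contains $P_0=\operatorname{span}(e_1,e_2)$. By compactness there is $c_0>0$ such that, for every plane $P$ and every unit vector $u\in P_0$,
\begin{equation}\label{eq:c0}
\Theta\big(\dist(p,P)\ge c_0\big)\ge c_0,\qquad\Theta\big(|\ip pu|\ge c_0\big)\ge c_0 .
\end{equation}
Put $h=c_0L/(4d)$ and $\lambda=(\gamma+8\eta)L^{-2}$. Split $\Pi^\lambda$ into a colour $0$ of intensity $\gamma L^{-2}$ and colours $1,\dots,8$ of intensity $\eta L^{-2}$ each. Sticks are now expanded in one colour at a time, and a child is real if it meets no stick expanded earlier in its colour.

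\medskip\noindent\emph{Step 1: one move.}
Fix $k\ge0$. A \emph{move} from a stick $a$ in the unit direction $u\in P_0$ has four stages.
\begin{itemize}
\item[(M1)] Put $b_0=a$. For $i=1,\dots,6$, expand $b_{i-1}$ in colour $i$ and let $b_i$ be a uniformly chosen child. Continue only if these sticks exist, $\Delta(p_{b_0},p_{b_1},p_{b_2})\ge c_0^2$ and $\ip{x_{b_6}-x_a}u\ge h$.
\item[(M2)] Grow $k$ generations of a pruned tree in colour $0$ from $b_6$.
\item[(M3)] Expand each stick $b$ of this tree in colour $7$. Retain the children $b'$ that meet no earlier stick of the tree and have $s(p_b,p_{b'})\ge L^{-1/2}$.
\item[(M4)] Expand each retained $b'$ in colour $8$, and choose a child $b''$ uniformly if there is one. It is an \emph{output} if $\dist(p_{b''},\operatorname{span}(p_b,p_{b'}))\ge c_0$ and $\ip{x_{b''}-x_{b_6}}u\ge0$.
\end{itemize}
Below, $c(\eta)>0$ denotes a non-decreasing function of $\eta$ that does not depend on $k,L,a$ or $u$. By \eqref{eq:v}, the direction of a chosen child has a sub-probability law at least $c(\eta)s(p,q)\Theta(dq)$, where $p$ is the direction of its parent. By \eqref{eq:c0}, two such steps have a law at least $c(\eta)\Theta$. We use the first two steps of (M1) to obtain the condition on $\Delta$, and the next two to obtain $|\ip{p_{b_4}}u|\ge c_0$. Given such directions, the condition on $x_{b_6}$ has probability at least $1/4$, by Lemma \ref{lem:scramble}(i). So on the event that the move passes (M1), the law of $p_{b_6}$ is at least $c(\eta)\Theta$.

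For a pruned tree in colour $0$ whose root has direction law $\Theta$, we have
\[
\gamma L^{-2}\,\E\,\mu\Big(\bigcup_{b\in\CC_k}N(b)\Big)=\chi_{k+1}-1,
\]
since each expansion yields on average $\gamma L^{-2}$ times the newly examined measure. The condition on $s$ in (M3) removes $o(1)$ sticks on average. By \eqref{eq:c0}, each retained $b'$ yields a child satisfying the first condition of (M4) with probability at least $c(\eta)$. By reflection through $x_{b_6}$, the second condition costs at most a factor $2$. By Lemma \ref{lem:limit}, the mean number of outputs is thus at least
\begin{equation}\label{eq:outputs}
c(\eta)\,\eta\,\gamma^{-1}\big(\chi^\infty_{k+1}(\gamma)-1\big)-o(1).
\end{equation}

We show below that there is percolation for large $L$ whenever the main term of \eqref{eq:outputs} exceeds $10$. This suffices. Taking $k=0$ and $\eta$ large gives $\limsup L^2\lambda_{c,\Theta}<\infty$, so $\gamma_c(\Theta)<\infty$ by the lower bound. Taking any $\gamma>\gamma_c(\Theta)$, any $\eta>0$ and $k$ large gives $\limsup L^2\lambda_{c,\Theta}\le\gamma_c(\Theta)$.

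Fix such $\gamma,\eta,k$. A move can be read off a branching random walk of depth $k+8$, by making the selections that depend on positions afterwards. The size of this tree has a bounded second moment. So there is a constant $J$ such that abandoning a move as soon as it has sampled more than $J$ points reduces the mean number of outputs by at most $1$. We always do so. There is also a constant integer $D$ such that all sticks of a move are centred within $Dh$ of $x_a$.

\medskip\noindent\emph{Step 2: collisions.}
Call $a,a'$ \emph{separated} if $\mu(N(a)\cap N(a'))\le L^{7/4}$. We maintain a set of pairwise separated \emph{germs}. Every move starts from a germ not used before, and its outputs become germs. We declare a move \emph{void}, and discard its outputs, in two cases: if a stick chosen or retained in it is not real, or if an output is not separated from another output or from an existing germ.

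Suppose that the number of germs and previously expanded sticks centred within $3Dh$ of $x_a$ is bounded independently of $L$. We claim that a move from $a$ is then void with conditional probability $O(L^{-1/4})$. Since the underlying tree has a bounded second moment, it is enough to consider one pair of sticks at a time.

Only germs are expanded in colour $1$. So by separation, $b_1$ fails to be real with probability $O(L^{-1/4})$. Every later stick of the move is joined to $a$ through $b_1$ and $b_2$. By Lemma \ref{lem:scramble}(ii), the probability that (M1) is passed and such a stick meets a given stick of an earlier move is $O(L^{-1})$.

Within the move, colours $1,\dots,6$ are used once each, and collisions in colours $0$ and $7$ have been removed. A chosen $b''$ that fails the first condition of (M4) is not used and is ignored. Any other $b''$ has $\Delta(p_b,p_{b'},p_{b''})\ge c_0L^{-1/2}$. The tree path to $b''$ from any other stick of colour $7$ ends with $b,b',b''$. So these two sticks meet with probability $O(L^{-1/2})$, by Lemma \ref{lem:scramble}(ii). Finally, extend the path by one more step from $b''$, with a given direction, and integrate over this direction. The same lemma shows that $\mu(N(b'')\cap N(a'))$ contributes $O(L^{3/2})$ in expectation, whether $a'$ is another output or an existing germ. Markov's inequality proves the claim.

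Under the stated condition on the past, a move therefore produces at most $J$ new germs, and at least $8$ on average.

\medskip\noindent\emph{Step 3: the construction.}
We apply Lemma \ref{lem:steer} to the projections of the centres on $P_0$. A site $z$ is occupied if it has been given $2M$ unused germs whose centres project into $B(z,2R)$. We start from $2M$ deterministic separated germs at $o$. These exist, because two sticks with independent uniform centres in $B(o,2R)$ have $\E\mu(N(a)\cap N(a'))\le CL^{4-d}\le CL$.

We test the edges leaving occupied sites one at a time, row by row. The edge from $z$ to $z'$ uses $M$ of the germs of $z$ and has $T$ rounds. In each round we make a move towards $z'$ from each of the $M$ current germs. The round succeeds if it produces at least $2M$ germs, and we pass $M$ of them to the next round. If all rounds succeed, the edge is open, and Lemma \ref{lem:steer} supplies $2M$ germs for $z'$.

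Each edge is tested at most once and involves at most $TM(J+1)$ expanded sticks and germs, all projecting into $B(z,20R)$. So the condition of Step 2 always holds. By Chebyshev's inequality for martingales, a round fails with conditional probability at most $J^2/M$. Taking $M=10TJ^2$, each tested edge is open with conditional probability at least $0.9$. Comparison with oriented bond percolation shows that $\Pi^\lambda$ percolates.
\end{proof}

\appendix
\section{Geometric estimates}\label{app}

\subsection{Proof of Lemma \ref{lem:kernel}}\label{app:kernel}

Consider the auxiliary step from $(x,p)$ to $(x+tp+t'q+w,q)$. Here $q$ is uniform on $\BS$, $t$ and $t'$ are uniform on $[-L,L]$, and $w$ is uniform on $B(o,4)$, all independently. Write a point of $Z(p,q)$ as $t_0p+t_0'q+w_0$ with $|t_0|,|t_0'|\le L/2$ and $|w_0|\le2$. Restricting to $|t-t_0|\le1$ and $|t'-t_0'|\le1$ shows that the auxiliary displacement has density at least $cL^{-2}$ there. So the kernel of the walk is at most $C$ times the auxiliary kernel.

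After $k$ auxiliary steps, the displacement is a sum of independent terms: $t_1p_0$, the terms $(t_i'+t_{i+1})p_i+w_i$ for $1\le i<k$, and $t_k'p_k+w_k$. The middle terms have a common density $f$, supported in $B(o,3L)$, with $f(z)\le CL^{-1}(1+|z|)^{1-d}$. Hence, for fixed $k\ge2$,
\[
g_k\le CL^2\sup_{z,p}\frac1{2L}\int_{-L}^Lf^{*(k-1)}(z-tp)\,dt .
\]
The usual estimate for convolutions of powers gives $f^{*j}(z)\le CL^{-j}(1+|z|)^{j-d}$ for $j<d$. Taking $j=2$ and $j=3$ proves the bounds on $g_3$ and $g_4$. With $r=(d+1)/d$, Young's inequality gives $\|f^{*(d+1)}\|_\infty\le\|f\|_r^{d+1}\le CL^{-d}$. Thus $g_{d+2}\le CL^{2-d}$.

For large $k$ we return to the walk itself. Its directions form a Markov chain with transition density $v(p,q)/V\ge cs(p,q)$. Split the steps into blocks of $d$. Given the past, the directions in a block have determinant at least $1/2$ in absolute value with probability at least $c$. Now condition on all the directions. The uniform law on $Z=Z(p_{i-1},p_i)$ is at least $2^{-d}$ times the law of $Y+t_ip_i$, where $Y$ is uniform on $Z/2$ and $t_i$ is independent and uniform on $[-L/4,L/4]$. In a block with large determinant, $\sum t_ip_i$ is uniform on a parallelepiped that contains $B(o,L/8)$ and has volume at most $L^d$.

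It follows that there is a random integer $\nu$, dominating a binomial variable with parameters $\lfloor k/d\rfloor$ and $c$, with the following property. Given $\nu$, the centre $x_k$ is the sum of $\nu$ independent uniform points of $B(o,L/8)$ and an independent remainder. For $\nu\ge1$, a sum of $\nu$ such points has density at most $CL^{-d}\nu^{-d/2}$. So any ball of radius $(d+2)(L+2)$ contains $x_k$ with probability at most $C\E(1+\nu)^{-d/2}\le Ck^{-d/2}$. The kernel $G_{d+2}$ vanishes between sticks whose centres are further apart than this radius. By \eqref{eq:semigroup}, $g_{k+d+2}\le Cg_{d+2}k^{-d/2}$, as required.

Finally, $x_k\in B(x_0,CL\sqrt k)$ with probability at least $1/2$. By the Cauchy--Schwarz inequality,
\[
G_{2k}(a,a)=\frac1V\int G_k(a,b)^2\mu(db)\ge\frac{cV}{(L\sqrt k)^d}.
\]
This completes the proof.\qed

\subsection{Proof of Lemma \ref{lem:triangle}}\label{app:triangle}

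Fix linearly independent directions $p_1,p_2,p_3$, and let $x_1=o$. Let $W$ be the measure of the set of $(x_2,x_3)$ for which the sticks $(x_i,p_i)$ meet pairwise. Then $\tau=V^{-2}\E W$ for independent uniform directions.

Write $s_{ij}=s(p_i,p_j)$ and $\Delta=\Delta(p_1,p_2,p_3)$. Let $Q$ be the span of the three directions, and let $n_{ij}\in Q$ be a unit vector orthogonal to $p_i$ and $p_j$. We write
\[
x_2=\alpha_1p_1+\alpha_2p_2+h_{12}n_{12}+y,\qquad y\in Q^\perp .
\]
We describe $x_3$ by its component $y'$ in $Q^\perp$ and by
\[
h_{13}=\ip{x_3}{n_{13}},\qquad h_{23}=\ip{x_3-x_2}{n_{23}},\qquad\alpha_3=\ip{x_3-\alpha_1p_1}{p_3}.
\]
The angle between $n_{13}$ and $n_{23}$ has sine $\Delta/(s_{13}s_{23})$. So in these coordinates Lebesgue measure has density $s_{12}s_{13}s_{23}/\Delta$.

The three infinite axes are pairwise within distance $2$ exactly when
\[
h_{12}^2+|y|^2\le4,\qquad h_{13}^2+|y'|^2\le4,\qquad h_{23}^2+|y-y'|^2\le4 .
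\]
The volume of this set of $(h_{12},h_{13},h_{23},y,y')$ is the double integral $I$ in \eqref{eq:td}. On this set, all points where two axes are within distance $2$ lie within $O(1)$ of $\alpha_1p_1$, with a constant depending on the directions. So the sticks meet pairwise if $\max|\alpha_i|\le L/2-O(1)$, and only if $\max|\alpha_i|\le L/2+O(1)$. Hence $W/L^3\to Is_{12}s_{13}s_{23}/\Delta$.

For domination, note that $x_2$ ranges over a set of volume at most $CL^2$. Given $x_2$, we need $|h_{13}|,|h_{23}|,|y'|\le2$, and $\alpha_3$ lies in an interval of length $2L+4$. Thus $W/L^3\le Cs_{13}s_{23}/\Delta$. The ratio $s_{13}s_{23}/\Delta$ is the reciprocal of the sine of the angle between two independent uniform directions in $p_3^\perp$. This angle has density proportional to $\sin^{d-3}$, so the ratio is integrable for $d\ge4$. Dominated convergence gives $L\tau\to t_d\in(0,\infty)$.

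Let $E_i$ be the event that $i$ is a triangle. By isotropy, $E_n$ is independent of $X_0,\dots,X_{n-1}$. On $E_1\cap E_2$ we have the cycle $X_0\sim X_1\sim X_3\sim X_2\sim X_0$, so $\BP(E_1\cap E_2)\le g_4$. Therefore
\[
\varphi_n-\varphi_{n+1}=\tau\varphi_{n-1}+O(g_4)=\tau\varphi_n+O(\tau^2+g_4).
\]
Since $\tau^2+g_4=o(1/L)$, iteration gives $\varphi_n=(1-\tau)^n+o(1)$ for $n=O(L)$.\qed

\subsection{Proofs of Lemmas \ref{lem:limit} and \ref{lem:scramble}}\label{app:limit}

\begin{proof}[Proof of Lemma \ref{lem:limit}]
For non-parallel $p,q$, the set $Z(p,q)$ contains
\[
[-L/2,L/2]p+[-L/2,L/2]q+\big(B(o,2)\cap\{p,q\}^\perp\big),
\]
which has volume $\omega_{d-2}L^2s(p,q)$. By \eqref{eq:v}, the rest has volume $O(L)$, as does all of $Z(p,q)$ for parallel $p,q$. So the first $k$ generations of $\CT$ and $\CT^\infty$ can be coupled such that, with probability $1-o(1)$, they have the same shape and directions and the centres are $x_b=L\xi_b+y_b$.

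Consider two particles $b,b'$. Suppose first that the directions on the path between them span a plane $P$. Then $\xi_b-\xi_{b'}\in P$ and $y_b-y_{b'}\in P^\perp$. If their unit segments are at distance $r$, the axes of the two sticks are at distance $(L^2r^2+|y_b-y_{b'}|^2)^{1/2}$. So for large $L$ the sticks meet exactly when the particles touch.

Suppose instead that the directions span three or more dimensions. Given the directions, $\xi_b-\xi_{b'}$ has a density on their span. So the unit segments are almost surely disjoint, and the sticks do not meet for large $L$.

The pruned trees therefore agree with probability $1-o(1)$. Their sizes have bounded second moments, so the means converge.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:scramble}]
A convex body of width $w$ in direction $u$ that has a section of area $A$ orthogonal to $u$ contains two cones over this section. So its volume is at least $Aw/d$. The set $Z(p_i,q)$ is symmetric and has width at least $L|\ip{p_i}u|$. The bound in (i) thus holds for an increment involving $p_i$, and hence for the sum of the independent increments.

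For (ii), let $P$ be a plane containing $p_j$ and $p_b$. Replace $p_i,p_{i'},p_{i''}$ one at a time by their projections on $P$. This shows that $\Delta=\Delta(p_i,p_{i'},p_{i''})$ is at most the sum of their distances to $P$. So there is a unit vector $u\perp P$ whose scalar product with one of them is at least $\Delta/3$. The event $b_j\sim b$ requires $|\ip{x_j-x_b}u|\le2$, and (i) gives the bound.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{BAAW} I. Balberg, C. H. Anderson, S. Alexander and N. Wagner, Excluded volume and its relation to the onset of percolation, \emph{Phys. Rev. B} 30 (1984).
\bibitem{BS} L. Berhan and A. M. Sastry, Modeling percolation in high-aspect-ratio fiber systems. I. Soft-core versus hard-core models, \emph{Phys. Rev. E} 75 (2007).
\bibitem{BJR} B. Bollob\'as, S. Janson and O. Riordan, Spread-out percolation in $\R^d$, \emph{Random Structures Algorithms} 31 (2007).
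\bibitem{BDS} M. Bramson, R. Durrett and G. Swindle, Statistical mechanics of crabgrass, \emph{Ann. Probab.} 17 (1989).
\bibitem{Broman} E. I. Broman, Higher-dimensional stick percolation, arXiv:2111.01520.
\bibitem{BT} E. I. Broman and J. H. Tykesson, The Poisson stick model in hyperbolic space, arXiv:2512.15529.
\bibitem{BSW} A. L. R. Bug, S. A. Safran and I. Webman, Continuum percolation of rods, \emph{Phys. Rev. Lett.} 54 (1985).
\bibitem{CG} A. P. Chatterjee and C. Grimaldi, Random geometric graph description of connectedness percolation in rod systems, arXiv:1506.06720.
\bibitem{DH} M. Dickson and M. Heydenreich, Expansion of the critical intensity for the random connection model, arXiv:2309.08830.
\bibitem{FP} S. Frei and E. Perkins, A lower bound for $p_c$ in range-$R$ bond percolation in two and three dimensions, arXiv:1603.04130.
\bibitem{GM} G. R. Grimmett and J. M. Marstrand, The supercritical phase of percolation is well behaved, \emph{Proc. Roy. Soc. London Ser. A} 430 (1990).
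\bibitem{Hall} P. Hall, On continuum percolation, \emph{Ann. Probab.} 13 (1985).
\bibitem{Hong} J. Hong, An upper bound for $p_c$ in range-$R$ bond percolation in two and three dimensions, arXiv:2107.14173.
\bibitem{LP} G. Last and M. Penrose, \emph{Lectures on the Poisson Process}, Cambridge University Press, 2017.
\bibitem{Liggett} T. M. Liggett, Survival of discrete time growth models, with applications to oriented percolation, \emph{Ann. Appl. Probab.} 5 (1995).
\bibitem{LSS} T. M. Liggett, R. H. Schonmann and A. M. Stacey, Domination by product measures, \emph{Ann. Probab.} 25 (1997).
\bibitem{P93} M. D. Penrose, On the spread-out limit for bond and continuum percolation, \emph{Ann. Appl. Probab.} 3 (1993).
\bibitem{P96} M. D. Penrose, Continuum percolation and Euclidean minimal spanning trees in high dimensions, \emph{Ann. Appl. Probab.} 6 (1996).
\bibitem{Roy} R. Roy, Percolation of Poisson sticks on the plane, \emph{Probab. Theory Related Fields} 89 (1991).
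\bibitem{Unified} Unified correct-order upper bounds for range-$R$ bond percolation, preprint, arXiv:2612.34408.
\bibitem{Ziesche} S. Ziesche, Sharpness of the phase transition and lower bounds for the critical intensity in continuum percolation on $\R^d$, arXiv:1607.06211.
\end{thebibliography}
\end{document}
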